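\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Saturation numbers of cliques in sparse random graphs\\ and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the smallest size of a maximal $F$-free subgraph of $G$. Kor\'andi and Sudakov found the asymptotics of $\sat(\G(n,p),K_s)$ for constant $p$ and raised the problem for sparse random graphs, where they could treat only triangles. We prove that, for every fixed $s\geqslant4$ and all $n^{-2/(s+1)}\ll p\leqslant(\log n)^{-C(s)}$, with high probability
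\[
\sat\big(\G(n,p),K_s\big)=\Theta\Big(np^{-\frac{s-1}{2}}\big(\log\big(np^{\frac{s+1}{2}}\big)\big)^{\frac1{s-2}}\Big).
\]
The upper and lower bounds differ by a factor less than $2\mathrm{e}$. We obtain the corresponding result for random hypergraphs of every uniformity, and for $K_4$ we find the order of magnitude for all $n^{-2}\ll p\leqslant1/2$.
\end{abstract}

\section{Introduction}

By an {\it $r$-graph} we mean a finite $r$-uniform hypergraph, so a $2$-graph is a simple graph. Let $F$ and $G$ be $r$-graphs. A spanning subgraph $H$ of $G$ is {\it $F$-saturated in $G$} if it contains no copy of $F$, whereas $H+e$ contains one for each $e\in E(G)\setminus E(H)$. We write $\sat(G,F)$ for the least number of edges of such a subgraph. Let $K_s^r$ be the complete $r$-graph on $s$ vertices and put $K_s=K_s^2$. The study of saturation goes back to Zykov \cite{Zyk} and to Erd\H{o}s, Hajnal, and Moon \cite{EHM}, who determined $\sat(K_n,K_s)$. Bollob\'as \cite{Bol} showed more generally that
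\[
\sat(K_n^r,K_s^r)=\binom nr-\binom{n-s+r}{r}.
\]

The random $r$-graph $\G^r(n,p)$ retains each edge of $K_n^r$ independently with probability $p=p(n)$, and $\G(n,p)=\G^2(n,p)$. An event holds {\sl whp} if its probability tends to $1$ as $n\to\infty$. For constant $p\in(0,1)$ and $s\geqslant3$, Kor\'andi and Sudakov \cite{KS} proved that {\sl whp}
\[
\sat\big(\G(n,p),K_s\big)=\big(1+o(1)\big)n\log_{\frac1{1-p}}n.
\]
Diskin, Hoshen, Kor\'andi, Sudakov, and Zhukovskii \cite{DHKSZ} extended this to
\[
\sat\big(\G^r(n,p),K_s^r\big)=\big(1+o(1)\big)\binom n{r-1}\log_{\frac1{1-p^{r-1}}}n.
\]
Still for constant $p$, stars were studied in \cite{MT}, cycles in \cite{DSZ}, and arbitrary graphs in \cite{DHZ}. Miralaei, Mohammadian, Tayfeh-Rezaie, and Zhukovskii \cite{MMTZ} gave explicit linear bounds for bipartite graphs.

Much less is known when $p\to0$. In their concluding remarks, Kor\'andi and Sudakov \cite[Section 4]{KS} proposed to study this case. They noted that their theorem extends to $p\geqslant(\log n)^{-\eps(s)}$, and they sketched a proof that {\sl whp}
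\[
\sat\big(\G(n,p),K_3\big)=\big(1+o(1)\big)\frac np\log(np^2)
\]
for $n^{-1/2}\ll p\ll1$. They left larger cliques open, and suggested that for $p$ far below $1/\log n$ the answer might depend more on $s$. We know of no later progress on this problem. Here we solve it up to a constant factor, for graphs and hypergraphs alike, outside a polylogarithmic window of densities.

Throughout, $2\leqslant r<s$ are fixed, logarithms are natural unless a base is shown, and
\[
k=s-r,\qquad m=\frac{\binom sr-1}{k},\qquad \Lambda=np^m,\qquad \Phi=\binom n{r-1}p^{1-m}(\log\Lambda)^{\frac1k}.
\]
The expected number of copies of $K_s^r$ through a given edge has order $\Lambda^k$, so the main case is $\Lambda\to\infty$. Our upper bound is proved in Section \ref{sc:upper}.

\begin{theorem}\label{th:upper}
Let $p\leqslant1/2$ and $\Lambda\to\infty$. Then, {\sl whp}
\[
\sat\big(\G^r(n,p),K_s^r\big)=O\big(\Phi+n^{r-1}p^{1-r}\log\Lambda\big).
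\]
If moreover $p\leqslant(\log n)^{-5}$, then {\sl whp} $\sat(\G^r(n,p),K_s^r)\leqslant(k+o(1))\Phi$.
\end{theorem}

The main result of the paper is the matching lower bound, proved in Section \ref{sc:lower}.

\begin{theorem}\label{th:lower}
There is a constant $C=C(r,s)\geqslant5$ such that, if $p\leqslant(\log n)^{-C}$ and $\Lambda\to\infty$, then {\sl whp}
\[
\sat\big(\G^r(n,p),K_s^r\big)\geqslant\left(\frac{(k!)^{1/k}}{r}-o(1)\right)\Phi.
\]
\end{theorem}

Since $k!>(k/\mathrm{e})^k$, the constants in the two theorems differ by a factor less than $r\mathrm{e}$, however large $s$ is. For graphs we have $m=(s+1)/2$, which gives the formula in the abstract. In particular, for fixed $0<\alpha<2/(s+1)$, {\sl whp}
\[
\sat\big(\G(n,n^{-\alpha}),K_s\big)=\Theta\Big(n^{1+\frac{(s-1)\alpha}2}(\log n)^{\frac1{s-2}}\Big).
\]
Thus the dependence on $s$, which is invisible for constant $p$, appears already in the exponent of $n$.

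The two ends of the range of $p$ are simpler. They are treated in Section \ref{sc:general}.

\begin{theorem}\label{th:ends}
The following statements hold {\sl whp}.
\begin{itemize}
\item[{\rm(i)}] If $\Lambda=O(1)$ and $n^rp\to\infty$, then $\sat(\G^r(n,p),K_s^r)=\Theta(n^rp)$.
\item[{\rm(ii)}] If $(\log n)^{-O(1)}\leqslant p\leqslant1/2$, then $\sat(\G^r(n,p),K_s^r)=\Omega(n^{r-1}p^{1-r}\log n)$. If in addition $s=r+2$, then also $\sat(\G^r(n,p),K_s^r)=\Omega(\Phi)$.
\end{itemize}
\end{theorem}

For $s\leqslant r+2$, the three theorems give the order of magnitude for all $n^{-r}\ll p\leqslant1/2$. For example, if $n^{-2/5}\ll p\leqslant1/2$, then {\sl whp}
\[
\sat\big(\G(n,p),K_4\big)=\Theta\left(\frac{n\log(np^{5/2})}{p}+\frac{n\sqrt{\log(np^{5/2})}}{p^{3/2}}\right).
\]
For every $s\geqslant3$, they also show that $\sat(\G(n,p),K_s)$ has order $np^{-1}\log n$ when $(\log n)^{-2/(s-2)}\leqslant p\leqslant1/2$.

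Two questions remain open. We do not determine the leading constant; for triangles, the lower bound sketched in \cite{KS} is twice ours. Also, for $s\geqslant r+3$, our bounds differ by a polylogarithmic factor in a window where $1/p$ is polylogarithmic. Remark \ref{rm:window} shows that a different construction can be better in that window, so some restriction on $p$ in Theorem \ref{th:lower} is necessary.

Our approach has a parallel in the lower bound for complete bipartite graphs in \cite{MMTZ}. There, each missing edge is charged to a small vertex set $Y$, the sets are sorted according to degrees, and one uses that $Y$ can serve only a $p^{|Y|}$ proportion of the vertices. We charge missing edges to parts of the cliques that complete them, and combine this with the domination argument of \cite{KS}. The new difficulty is that a sparse random graph has small vertex sets with far more cliques than expected. We show that these surplus cliques can always be charged to sets of negligible total weight. The upper bound follows the plan of \cite{KS,MMTZ}: join a small set to the rest of the graph and then extend greedily.

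\section{Notation and preliminaries}\label{sc:prelim}

Let $G\sim\G^r(n,p)$ have vertex set $V$. For a subgraph $H$ and an $(r-1)$-set $\sigma\subseteq V$, let $N_H(\sigma)=\{y\mid\sigma\cup\{y\}\in E(H)\}$. We always assume that $n$ is large. Put
\[
g(j)=\binom{r-1+j}{r-1}-1\qquad\text{and}\qquad P_j(x)=\prod_{i=1}^j\big(xp^{g(i)}\big).
\]
The function $g$ is strictly increasing, $g(1)=r-1$, and $\sum_{i=1}^j(g(i)+1)=\binom{r+j}r-1$. Hence $m-1$ is the average of $g(1),\ldots,g(k)$. In particular, $m\geqslant r$. For $1\leqslant j<k$, we have
\begin{equation}\label{eq:gap}
j(m-1)-\sum_{i=1}^jg(i)=\frac1k\sum_{i\leqslant j<i'\leqslant k}\big(g(i')-g(i)\big)\geqslant\frac{j(k-j)}2\geqslant\frac12.
\end{equation}
Therefore,
\begin{equation}\label{eq:P}
P_k(x)=(xp^{m-1})^k,\qquad\text{and}\qquad P_j(x)\geqslant p^{-\frac12}\quad\text{if }1\leqslant j<k\text{ and }x\geqslant p^{1-m}.
\end{equation}

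The next definitions depend on an $(r-1)$-set $\sigma$, which we omit from the notation. For $Q\subseteq V\setminus\sigma$, let $\partial Q$ be the set of all $(r-1)$-subsets of $\sigma\cup Q$ other than $\sigma$, so that $|\partial Q|=g(|Q|)$. A vertex $y\notin\sigma\cup Q$ is {\it joined to $Q$} if $f\cup\{y\}\in E(G)$ for all $f\in\partial Q$. The set $Q$ is {\it complete} if every $r$-subset of $\sigma\cup Q$ with at least two vertices in $Q$ is an edge of $G$. In that case, each $y\in Q$ is joined to every subset of $Q\setminus\{y\}$. We write $\cK(S)$ for the family of complete $k$-subsets of $S$. For $r=2$, one may identify $\partial Q$ with $Q$; then `joined' means adjacent to all of $Q$, and complete sets are cliques.

Let $\cC$ be a family whose members are nonempty sets of $(r-1)$-sets. Its {\it weight} is $\|\cC\|=\sum_{I\in\cC}p^{|I|}$. It {\it covers} a family $\cA$ of nonempty subsets of $V\setminus\sigma$ if, for each $Q\in\cA$, some member of $\cC$ is a subset of $\partial Q$. Let $\tau(\cA)$ be the least weight of a cover of $\cA$. This is the quantity behind Talagrand's notion of a $p$-small family \cite{Tal}. It is monotone and subadditive. Using the sets $\partial Q$ themselves, or the sets $\partial\{y\}$, as a cover, we get
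\begin{equation}\label{eq:triv}
\tau(\cA)\leqslant|\cA|p^{g(k)}\ \text{ for a family $\cA$ of $k$-sets},\qquad\text{and}\qquad\tau\big(\cK(S)\big)\leqslant|S|p^{r-1}.
\end{equation}

We now list the probabilistic tools. The first is the Chernoff bound \cite[Corollaries 2.3 and 2.4]{JLR}.

\begin{lemma}\label{lm:chernoff}
If $X$ is binomial, then $\Pr(|X-\E X|\geqslant\eps\E X)\leqslant2\exp(-\eps^2\E X/3)$ for $0<\eps\leqslant1$, and $\Pr(X\geqslant x)\leqslant\exp(-x)$ for $x\geqslant7\E X$.
\end{lemma}

In the next two lemmas, $R$ is a random subset of a finite set $\Gamma$ containing each element independently with probability $p$. The first lemma consists of the inequalities of Harris and Janson \cite[Section 2.2]{JLR}.

\begin{lemma}\label{lm:janson}
Let $\cA$ be a nonempty family of nonempty subsets of $\Gamma$. Let $\mu=\sum_{A\in\cA}p^{|A|}$, and let $\overline\Delta$ be the sum of $p^{|A\cup B|}$ over all ordered pairs $(A,B)\in\cA^2$ with $A\cap B\neq\varnothing$. Then,
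\[
\exp\left(-\frac{\mu}{1-p}\right)\leqslant\prod_{A\in\cA}\big(1-p^{|A|}\big)\leqslant\Pr(R\text{ contains no member of }\cA)\leqslant\exp\left(-\frac{\mu^2}{\overline\Delta}\right).
\]
\end{lemma}

The second is the deletion lemma of R\"odl and Ruci\'nski \cite{RR}; see also \cite{JR}. We include its short proof.

\begin{lemma}\label{lm:deletion}
Let $\ell,t\geqslant1$ be integers, let $K>1$, and let $\cA$ be a family of $\ell$-subsets of $\Gamma$. With probability at least $1-K^{-t}$, there is $D\subseteq R$ with $|D|\leqslant\ell t$ such that $R\setminus D$ contains at most $K|\cA|p^\ell$ members of $\cA$.
\end{lemma}

\begin{proof}
If there is no such $D$, then choosing members one at a time shows that $R$ contains more than $(K|\cA|p^\ell)^t$ sequences of $t$ pairwise disjoint members of $\cA$. The expected number of these sequences is at most $(|\cA|p^\ell)^t$, and Markov's inequality applies.
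\end{proof}

\section{General lower bounds}\label{sc:general}

We first reduce lower bounds on the saturation number to upper bounds on $\tau$, and then prove Theorem \ref{th:ends}.

\begin{lemma}\label{lm:reduce}
Fix $\eps\in(0,1)$. Let $p\leqslant1/2$ and let $d=\Omega(\log n)$ be an integer such that $\lambda=np/d\to\infty$. Suppose that {\sl whp}
\begin{equation}\label{eq:small}
\tau\big(\cK(S)\big)\leqslant(1-\eps)(1-p)\log\lambda
\end{equation}
for all $(r-1)$-sets $\sigma$ and all $d$-sets $S\subseteq V\setminus\sigma$. Then, {\sl whp} $\sat(G,K_s^r)\geqslant\frac dr\binom n{r-1}$.
\end{lemma}

\begin{proof}
As $np\gg\log n$, {\sl whp} $np/2\leqslant|N_G(\sigma)|\leqslant2np$ for all $\sigma$. Call a pair $(\sigma,S)$ {\it bad} if $\sigma$ satisfies these inequalities, $S$ is a $d$-subset of $N_G(\sigma)$ satisfying \eqref{eq:small}, and every $y\in N_G(\sigma)\setminus S$ is joined to some member of $\cK(S)$.

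Fix $\sigma$, expose the edges containing it, and assume that $np/2\leqslant|N_G(\sigma)|\leqslant2np$. There are at most $(2\mathrm{e}\lambda)^d$ choices for $S$. Fix one, expose the edges inside $\sigma\cup S$, and assume \eqref{eq:small}. The $r$-sets $f\cup\{y\}$ with $f\in\partial S$ and $y\in N_G(\sigma)\setminus S$ are distinct and still unexposed. Apply the lower bound in Lemma \ref{lm:janson} to an optimal cover of $\cK(S)$. It shows that each such $y$ is, independently, joined to no member of $\cK(S)$ with probability at least $\lambda^{-1+\eps}$. There are at least $np/4=\lambda d/4$ of these vertices. Hence the probability that a bad pair exists is at most
\[
n^{r-1}(2\mathrm{e}\lambda)^d\exp(-\lambda^\eps d/4)=o(1).
\]

Now let $H$ be $K_s^r$-saturated in $G$ and suppose that $|N_H(\sigma)|\leqslant d$ for some $\sigma$. Choose a $d$-set $S$ with $N_H(\sigma)\subseteq S\subseteq N_G(\sigma)$. For $y\in N_G(\sigma)\setminus S$, adding $\sigma\cup\{y\}$ to $H$ creates a copy of $K_s^r$. The other $k$ vertices of this copy form a complete subset of $N_H(\sigma)$ to which $y$ is joined. So $(\sigma,S)$ is bad, unless one of the two {\sl whp} assumptions above fails. Thus {\sl whp} $|N_H(\sigma)|>d$ for all $H$ and $\sigma$, and the result follows from $r|E(H)|=\sum_\sigma|N_H(\sigma)|$.
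\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ends}]
(i) The upper bound holds because $|E(G)|=O(n^rp)$ {\sl whp}. Let $Z$ be the number of edges of $G$ that lie in no copy of $K_s^r$. These edges belong to every saturated subgraph. By Lemma \ref{lm:janson},
\[
\E Z\geqslant\binom nrp\exp(-2\Lambda^k)=\Omega(n^rp).
\]
For an $r$-set $e$, let $X_e$ count the copies of $K_s^r$ through $e$ in $G+e$. By \eqref{eq:gap}, $\binom{r+j}r-1\leqslant jm$ for $0\leqslant j\leqslant k$. Sorting pairs of copies by their number $j$ of common vertices outside $e$, we obtain
\[
\E X_e^2\leqslant\sum_{j=0}^k\binom kjn^{2k-j}p^{(2k-j)m}=O(1).
\]
Changing the state of $e$ changes $Z$ by at most $1+\binom srX_e$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
\[
\mathrm{Var}\,Z\leqslant p\sum_e\E\big(Z(G+e)-Z(G-e)\big)^2=O(n^rp).
\]
By Chebyshev's inequality, $Z=\Omega(n^rp)$ {\sl whp}.

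(ii) We apply Lemma \ref{lm:reduce} with $\eps=1/3$ and with $d$ polylogarithmic in $n$. Then $\log\lambda$ and $\log\Lambda$ are both $(1+o(1))\log n$, so it suffices to check that $\tau(\cK(S))\leqslant\frac14\log n$. For $d=\lfloor\frac14p^{1-r}\log n\rfloor$ this follows from \eqref{eq:triv}, which proves the first assertion.

Let $k=2$. By the first assertion, we may assume that $p^{1-m}\sqrt{\log n}\geqslant p^{1-r}\log n$. Put $d=\lfloor cp^{1-m}\sqrt{\log n}\rfloor$ for a small constant $c>0$. Then $P_2(d)\leqslant c^2\log n$ and $dp^{r-1}\geqslant\frac c2\log n$. For fixed $\sigma$ and $S$, the number $|\cK(S)|$ is binomial with parameters $\binom d2$ and $p^{r-1}$. There are at most $n^{rd}$ pairs $(\sigma,S)$, so by Lemma \ref{lm:chernoff}, {\sl whp} they all satisfy $|\cK(S)|\leqslant4d^2p^{r-1}+(r+1)d\log n$. Then \eqref{eq:triv} yields
\[
\tau\big(\cK(S)\big)\leqslant P_2(d)\left(4+\frac{(r+1)\log n}{dp^{r-1}}\right)\leqslant\big(4c^2+2(r+1)c\big)\log n\leqslant\frac14\log n.\qedhere
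\]
\end{proof}

\section{Upper bound for cliques}\label{sc:upper}

Say that a subgraph $H_0$ {\it completes} an $r$-set $e\notin E(H_0)$ if $H_0+e$ has a copy of $K_s^r$ through $e$. As in \cite{KS,MMTZ}, it is enough to complete most edges.

\begin{observation}\label{obs}
Every $K_s^r$-free subgraph $H_0$ of $G$ lies in a $K_s^r$-saturated subgraph of $G$, and the latter contains no edge completed by $H_0$.
\end{observation}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Fix disjoint sets $A_1,\ldots,A_k\subseteq V$ of size $a$, where $a=o(n)$ is chosen below, and let $A$ be their union. Let $H_0$ consist of the edges of $G$ that meet $A$ and have at most one vertex in each $A_i$. A clique of $H_0$ on at least $r$ vertices has at most one vertex in each $A_i$ and at most $r-1$ vertices outside $A$. So $H_0$ is $K_s^r$-free.

Let $e\subseteq V\setminus A$ be an $r$-set. It is completed by $H_0$ if, for some transversal $Q$ of $A_1,\ldots,A_k$, all $r$-subsets of $e\cup Q$ other than $e$ are edges of $G$. Two transversals with $j$ common vertices have $\binom{r+j}r-1$ of these $r$-sets in common, and $a^jp^{\binom{r+j}r-1}=P_j(ap)$. Hence, in Lemma \ref{lm:janson}, we have $\mu=P_k(ap)$ and $\overline\Delta\leqslant\mu^2\xi$, where
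\[
\xi=\sum_{j=1}^k\binom kj\frac1{P_j(ap)}.
\]
So $e$ fails to be completed with probability at most $\exp(-1/\xi)$, independently of whether $e\in E(G)$.

For the first assertion, take
\[
a=\left\lceil2^k\max\Big\{p^{-m}(\log\Lambda)^{\frac1k},\,p^{-r}\log\Lambda\Big\}\right\rceil.
\]
As $g$ is increasing, $\log P_j(ap)$ is concave in $j$. So $P_j(ap)\geqslant\min\{P_1(ap),P_k(ap)\}\geqslant2^k\log\Lambda$ for $1\leqslant j\leqslant k$, and thus $\exp(-1/\xi)\leqslant1/\Lambda$.

For the second assertion, take $a=\lceil p^{-m}(\log\Lambda)^{1/k}\rceil$. By \eqref{eq:P}, $\xi\leqslant1/\log\Lambda+2^k\sqrt p$. Since $p\leqslant(\log n)^{-5}$,
\[
\frac1\xi\geqslant\log\Lambda-2^k\sqrt p\,\log^2\Lambda=\log\Lambda-o(1).
\]

In both cases $a=O(n\log\Lambda/\Lambda)=o(n)$, and the expected number of edges of $G$ outside $A$ that are not completed is $O(n^rp/\Lambda)=O(\Phi/(\log\Lambda)^{1/k})$. By Markov's inequality, {\sl whp} there are $o(\Phi)$ such edges. By Lemma \ref{lm:chernoff}, {\sl whp} at most $(1+o(1))kap\binom n{r-1}$ edges of $G$ meet $A$. Observation \ref{obs} now gives both assertions.
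\end{proof}

\begin{remark}\label{rm:window}
Let $r=2$, $s\geqslant7$, and $p=(\log n)^{-c}$ with $2/k<c<1/2$. Then $np^{-1}\log n=o(\Phi)$. We show that {\sl whp} $\sat(G,K_s)=O(np^{-1}\log n)$, so the conclusion of Theorem \ref{th:lower} fails for this $p$.

Let $t=\lceil(\log n)^{1/2+c}\rceil$ and $q=\lceil4\log n/(tp^2)\rceil$. Then $tp^2\to\infty$ and $p^{kt}=n^{-o(1)}$. Fix disjoint sets $W_1,W_2$ of size $\lfloor n^{1/3}\rfloor$ and expose the edges inside each of them. Split each $W_i$ into $qkt$ groups of size at least $n^{1/4}$. Picking one vertex from each group greedily, {\sl whp} we find $q$ disjoint cliques of order $kt$ in each $W_i$. Let $A$ be the union of these $2q$ cliques. Let $H_0$ consist of a complete $k$-partite graph with parts of size $t$ in each clique, together with all edges of $G$ between $A$ and $V\setminus A$. This graph is $(k+1)$-colorable and hence $K_s$-free.

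A pair of vertices outside $A\cup W_i$ fails to be completed with probability at most $(k(1-p^2)^t)^q\leqslant n^{-3}$, so {\sl whp} all these pairs are completed. Every other edge joins $W_1$ to $W_2$ or meets $A$. {\sl Whp} there are at most $n^{2/3}+2np|A|=O(np^{-1}\log n)$ such edges, and Observation \ref{obs} applies.
\end{remark}

\section{Lower bound for $K_s^r$}\label{sc:lower}

By Lemma \ref{lm:reduce}, it remains to bound $\tau(\cK(S))$ for all $d$-sets $S$ simultaneously. The expected value of $|\cK(S)|p^{g(k)}$ is about $P_k(d)/k!$, but the number of cliques in $S$ can be much larger than expected, for instance when $S$ consists of a vertex and some of its neighbors. The following theorem says that $\tau$ has no such deviations.

\begin{theorem}\label{th:cover}
Let $k\geqslant2$. There is a constant $C=C(r,s)\geqslant5$ with the following property. Fix $\eps>0$, let $p\leqslant(\log n)^{-C}$, and let $d$ be an integer with $1\leqslant P_k(d)\leqslant k!\log n$. Then, {\sl whp}
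\[
\tau\big(\cK(S)\big)\leqslant(1+\eps)\frac{P_k(d)}{k!}+o(1)
\]
for all $(r-1)$-sets $\sigma$ and all $d$-sets $S\subseteq V\setminus\sigma$.
\end{theorem}

The deletion lemma gives this bound for the cliques that avoid a small set of edges. For the remaining cliques we can afford to lose polylogarithmic factors, and we build them one vertex at a time. Until the end of the proof of Theorem \ref{th:cover}, let $k\geqslant2$ and $\gamma=g(k-1)$.

Fix $\sigma$, a set $U\subseteq V\setminus\sigma$, and a family $\cL$ of $j$-subsets of $U$, where $1\leqslant j<k$. For $I\subseteq\partial U$, let $\deg(I)$ be the number of $Q\in\cL$ with $I\subseteq\partial Q$. For $y\notin\sigma\cup U$, let $R_y=\{f\in\partial U\mid f\cup\{y\}\in E(G)\}$. Given an integer $t\geqslant1$, call $y$ {\it $t$-regular for $\cL$} if, for every $I\subseteq\partial U$ with $|I|<g(j)$, there is a set $D_y(I)\subseteq\partial U$ of size at most $\gamma t$ such that
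\begin{equation}\label{eq:regular}
\big|\big\{Q\in\cL\ \big|\ I\subseteq\partial Q\text{ and }\partial Q\setminus I\subseteq R_y\setminus D_y(I)\big\}\big|\leqslant3\deg(I)p^{g(j)-|I|}.
\end{equation}
Suppose that $\cL$ is determined by the edges inside $\sigma\cup U$, and condition on these edges. The sets $R_y$ are then independent. There are at most $n^{r\gamma}$ sets $I$, so by Lemma \ref{lm:deletion},
\begin{equation}\label{eq:irregular}
\Pr(y\text{ is not $t$-regular for }\cL)\leqslant n^{r\gamma}3^{-t},\quad\text{independently for all }y\notin\sigma\cup U.
\end{equation}

The next lemma is deterministic. Its proof explains any excess at a regular vertex by a few small planted sets, in the spirit of work on upper tails such as \cite{HMS}. Planted sets that are used by many vertices go into the cover, and the others contribute little.

\begin{lemma}\label{lm:step}
Let $Y$ be a set of vertices that are $t$-regular for $\cL$, and let $\beta\geqslant1$. There are a family $\cC$ of nonempty subsets of $\partial U$ and a family $\cL'$ of $(j+1)$-subsets of $U\cup Y$ such that
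\[
\|\cC\|\leqslant\frac{(2\gamma t)^\gamma}\beta,\qquad|\cL'|\leqslant3\cdot2^\gamma\beta|Y|p^{g(j)}|\cL|,
\]
and, whenever $y\in Y$ is joined to $Q\in\cL$, either $Q\cup\{y\}\in\cL'$ or some member of $\cC$ is a subset of $\partial Q$.
\end{lemma}

\begin{proof}
We may assume that $Y\neq\varnothing$. For $y\in Y$, let $\cI_y$ be the smallest family that contains $\varnothing$ and contains $I\cup\{f\}$ whenever $I\in\cI_y$, $|I|<g(j)$, and $f\in D_y(I)$. It has at most $(\gamma t)^i$ members of size $i$, so $|\cI_y|\leqslant(2\gamma t)^\gamma$.

If $y$ is joined to $Q\in\cL$, choose an inclusion-maximal $I\in\cI_y$ with $I\subseteq\partial Q$ and call it the {\it core} of $(Q,y)$. If $|I|<g(j)$, then maximality gives $\partial Q\setminus I\subseteq R_y\setminus D_y(I)$. So, by \eqref{eq:regular}, for given $y$ and $I$ there are at most $3\deg(I)p^{g(j)-|I|}$ pairs $(Q,y)$ with core $I$. This bound is trivially true also for $|I|=g(j)$.

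Let $c(I)$ be the number of $y\in Y$ with $I\in\cI_y$, and let
\[
\cC=\big\{I\ \big|\ c(I)>\beta|Y|p^{|I|}\big\}.
\]
Since $\beta\geqslant1$, we have $\varnothing\notin\cC$. Moreover,
\[
\|\cC\|\leqslant\frac1{\beta|Y|}\sum_Ic(I)=\frac1{\beta|Y|}\sum_{y\in Y}|\cI_y|\leqslant\frac{(2\gamma t)^\gamma}\beta.
\]
Let $\cL'$ consist of the sets $Q\cup\{y\}$ for which $y\in Y$ is joined to $Q\in\cL$ and the core of $(Q,y)$ is not in $\cC$. The last assertion of the lemma is then clear, and
\[
|\cL'|\leqslant\sum_{I\notin\cC}3c(I)\deg(I)p^{g(j)-|I|}\leqslant3\beta|Y|p^{g(j)}\sum_I\deg(I)=3\cdot2^{g(j)}\beta|Y|p^{g(j)}|\cL|.\qedhere
\]
\end{proof}

We make all choices in this proof, including those of the sets $D_y(I)$, by a fixed rule. Thus $\cC$ and $\cL'$ are determined by $\sigma,U,\cL,Y,t,\beta$ and the sets $R_y$ with $y\in Y$.

We next iterate Lemma \ref{lm:step}. A {\it frame} is a tuple $(\sigma,\cA,Y_{h+1},\ldots,Y_k)$, where $1\leqslant h\leqslant k$, $\sigma$ is an $(r-1)$-set, $\cA$ is a nonempty family of $h$-sets, and the sets $\sigma,\bigcup\cA,Y_{h+1},\ldots,Y_k$ are nonempty and pairwise disjoint. Its {\it volume} is
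\[
\omega=|\cA|p^{g(h)}\prod_{i=h+1}^k|Y_i|p^{g(i)}.
\]
Let $\cK(\cA;Y_{h+1},\ldots,Y_k)$ be the family of complete sets $A\cup\{y_{h+1},\ldots,y_k\}$ with $A\in\cA$ and $y_i\in Y_i$.

\begin{lemma}\label{lm:frame}
There is a constant $M=M(r,s)$ such that, for any $\eta=\eta(n)\in(0,1]$, the following holds {\sl whp}. For every frame of volume $\omega\leqslant1$, there are sets $T_i\subseteq Y_i$, $h<i\leqslant k$, satisfying
\begin{equation}\label{eq:T}
|T_i|\leqslant\eta\big(|\cA|+|Y_{h+1}|+\cdots+|Y_{i-1}|\big)
\end{equation}
and
\[
\tau\big(\cK(\cA;Y_{h+1}\setminus T_{h+1},\ldots,Y_k\setminus T_k)\big)\leqslant M\left(\frac{\log n}\eta\right)^\gamma\omega^{\frac1k}.
\]
\end{lemma}

\begin{proof}
Let $b=r+2k$ and $t=\lceil(b+r\gamma+2)\eta^{-1}\log n\rceil$. Given a frame of volume $\omega\leqslant1$, put $\beta=\omega^{-1/k}$, $\cL_h=\cA$, and $U_i=(\bigcup\cA)\cup Y_{h+1}\cup\cdots\cup Y_i$. For $i=h+1,\ldots,k$ in turn, let $T_i$ be the set of vertices of $Y_i$ that are not $t$-regular for $\cL_{i-1}$, with $U=U_{i-1}$. Then apply Lemma \ref{lm:step} to $\cL_{i-1}$ and $Y_i\setminus T_i$, and call the resulting families $\cC_i$ and $\cL_i$.

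Let $Q=A\cup\{y_{h+1},\ldots,y_k\}$ be complete, with $A\in\cA$ and $y_i\in Y_i\setminus T_i$. Each $y_i$ is joined to $A\cup\{y_{h+1},\ldots,y_{i-1}\}$. By induction, either $Q\in\cL_k$ or a member of some $\cC_i$ is a subset of $\partial Q$. So the required value of $\tau$ is at most
\[
\sum_{i=h+1}^k\|\cC_i\|+|\cL_k|p^{g(k)}\leqslant\frac{k(2\gamma t)^\gamma}\beta+(3\cdot2^\gamma\beta)^{k-1}\omega=O\big(t^\gamma\omega^{\frac1k}\big).
\]

It remains to verify \eqref{eq:T}. Fix $h<i\leqslant k$ and an integer $z\geqslant1$, and consider the frames with $|\cA|+|Y_{h+1}|+\cdots+|Y_{i-1}|=z$. The family $\cL_{i-1}$ is determined by the edges inside $\sigma\cup U_{i-1}$ together with the data
\[
\sigma,\ \cA,\ Y_{h+1},\ldots,Y_{i-1},\ |Y_i|,\ldots,|Y_k|.
\]
The last sizes are needed only to compute $\beta$. There are at most $n^r$ choices for $\sigma$, at most $n^k$ choices for the sizes of all the sets $Y_j$, and then at most $n^{kz}$ choices for the members of $\cA,Y_{h+1},\ldots,Y_{i-1}$. This makes at most $n^{bz}$ choices in all. For each of them, \eqref{eq:irregular} shows that the probability that more than $\eta z$ vertices of $V\setminus(\sigma\cup U_{i-1})$ fail to be $t$-regular for $\cL_{i-1}$ is at most
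\[
\big(n^{r\gamma+1}3^{-t}\big)^{\lfloor\eta z\rfloor+1}\leqslant\big(n^{-(b+1)/\eta}\big)^{\eta z}=n^{-(b+1)z}.
\]
Hence \eqref{eq:T} fails for some frame with probability at most $k^2\sum_{z\geqslant1}n^{-z}=o(1)$.
\end{proof}

For pairwise disjoint sets $S_1,\ldots,S_k\subseteq V\setminus\sigma$, let $\cK(S_1,\ldots,S_k)$ be the family of their complete transversals. For such families, the exceptional sets can be removed by recursion.

\begin{lemma}\label{lm:partite}
There is a constant $M'=M'(r,s)$ such that the following holds {\sl whp}. For all $\sigma$ and all pairwise disjoint sets $S_1,\ldots,S_k\subseteq V\setminus\sigma$ with $\omega=\prod_{i=1}^k|S_i|p^{g(i)}\leqslant1$,
\[
\tau\big(\cK(S_1,\ldots,S_k)\big)\leqslant M'(\log n)^\gamma\omega^{\frac1k}.
\]
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma \ref{lm:frame} for $\eta=k^{-1}(2k)^{-k}$, and put $M'=2M\eta^{-\gamma}$. We use induction on $\sum_i|S_i|$. The assertion is trivial if some $S_i$ is empty. It is also symmetric in the sets, so let $1\leqslant|S_1|\leqslant\cdots\leqslant|S_k|$.

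Consider the frame with $h=1$ in which $\cA$ consists of the singletons of $S_1$ and $Y_i=S_i$. Its volume is $\omega$, and \eqref{eq:T} gives $|T_i|\leqslant(2k)^{-k}|S_i|$. A complete transversal either avoids all the sets $T_i$ or lies in $\cK(S_1,\ldots,S_{i-1},T_i,S_{i+1},\ldots,S_k)$ for some $i\geqslant2$. Replacing $S_i$ by $T_i$ divides $\omega^{1/k}$ by at least $2k$. So, by the induction hypothesis,
\[
\tau\big(\cK(S_1,\ldots,S_k)\big)\leqslant\left(\frac{M'}2+(k-1)\frac{M'}{2k}\right)(\log n)^\gamma\omega^{\frac1k}\leqslant M'(\log n)^\gamma\omega^{\frac1k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cover}]
Put
\[
\nu=k(\gamma+2)+2,\qquad\eta=(\log n)^{-\nu},\qquad C=2k\big((\nu+1)\gamma+3\big).
\]
Assume the conclusions of Lemma \ref{lm:frame}, for this $\eta$, and of Lemma \ref{lm:partite}.

For a $k$-set $Q\subseteq V\setminus\sigma$, the number of $r$-subsets of $\sigma\cup Q$ with at least two vertices in $Q$ is $\ell=g(1)+\cdots+g(k-1)$. For each of the at most $n^{rd}$ pairs $(\sigma,S)$, apply Lemma \ref{lm:deletion} to these $\ell$-element sets of $r$-sets, taken over all $k$-sets $Q\subseteq S$, with $K=1+\eps$ and $t=\lceil(r+1)d\log n/\log(1+\eps)\rceil$. We find that {\sl whp} every pair $(\sigma,S)$ has a set $D$ of $O(d\log n)$ edges, each with at least two vertices in $S$, such that the family
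\[
\cK_0=\big\{Q\in\cK(S)\ \big|\ \sigma\cup Q\text{ contains no edge of }D\big\}
\]
has size at most $(1+\eps)\binom dkp^\ell$. By \eqref{eq:triv},
\[
\tau(\cK_0)\leqslant(1+\eps)\frac{P_k(d)}{k!}.
\]
We show that $\tau(\cK(S)\setminus\cK_0)=O(1/\log n)$, uniformly in $\sigma$ and $S$.

As in color-coding \cite{AYZ}, fix $O(\log n)$ maps $V\to\{1,\ldots,k\}$ such that every sequence of $k$ distinct vertices is sent to $(1,\ldots,k)$ by one of them. A family of $q=\lceil k^{k+1}\log n\rceil$ random maps works with positive probability, because $n^k(1-k^{-k})^q<1$. For one of these maps, let $S_1,\ldots,S_k$ be its color classes within $S$. For $2\leqslant h\leqslant k$, let $\cA$ be the family of those sets $f\setminus\sigma$, with $f\in D$, that are transversals of $S_1,\ldots,S_h$.

Each $Q\in\cK(S)\setminus\cK_0$ contains $f\setminus\sigma$ for some $f\in D$. Listing the vertices of $f\setminus\sigma$ first, we see that $Q\in\cK(\cA;S_{h+1},\ldots,S_k)$ for some map and some $h$. It therefore suffices to prove that each of these $O(\log n)$ families has $\tau=O((\log n)^{-2})$.

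Consider a nonempty one. As $P_k(d)\geqslant1$, we have $d\geqslant p^{1-m}$. Since $1\leqslant h-1<k$, \eqref{eq:P} shows that the frame $(\sigma,\cA,S_{h+1},\ldots,S_k)$ has volume
\[
\omega\leqslant|D|p^{g(h)}\prod_{i=h+1}^kdp^{g(i)}=\frac{|D|}d\cdot\frac{P_k(d)}{P_{h-1}(d)}=O\big(\sqrt p\,\log^2n\big)=o(1).
\]
Lemma \ref{lm:frame} provides sets $T_i\subseteq S_i$ with $|T_i|\leqslant\eta(|D|+d)=O(\eta d\log n)$. The members of the family that avoid all the sets $T_i$ have a cover of weight
\[
O\Big((\log n)^{(\nu+1)\gamma}\big(\sqrt p\,\log^2n\big)^{\frac1k}\Big)=O\Big((\log n)^{(\nu+1)\gamma+1}p^{\frac1{2k}}\Big)=O\big((\log n)^{-2}\big),
\]
by the choice of $C$. The members that meet $T_i$ belong to $\cK(S_1,\ldots,S_{i-1},T_i,S_{i+1},\ldots,S_k)$. For this tuple, the parameter $\omega$ in Lemma \ref{lm:partite} is at most
\[
\frac{|T_i|}dP_k(d)=O(\eta\log^2n)=O\big((\log n)^{-k(\gamma+2)}\big).
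\]
So these members also have a cover of weight $O((\log n)^{-2})$. Summing over the fewer than $k$ values of $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take $C$ from Theorem \ref{th:cover} if $k\geqslant2$, and $C=5$ if $k=1$. Fix $\eps\in(0,1)$ and let
\[
d=\left\lfloor(1-\eps)p^{1-m}(k!\log\Lambda)^{\frac1k}\right\rfloor.
\]
Then $d\geqslant1/p\geqslant\log n$ and $1\leqslant P_k(d)\leqslant(1-\eps)^kk!\log\Lambda\leqslant k!\log n$. Moreover, $\lambda=np/d$ has order $\Lambda/(\log\Lambda)^{1/k}$, so $\lambda\to\infty$ and $\log\lambda=(1-o(1))\log\Lambda$.

{\sl Whp}, all $\sigma$ and all $d$-sets $S\subseteq V\setminus\sigma$ satisfy
\[
\tau\big(\cK(S)\big)\leqslant(1-\eps)\log\Lambda+o(1).
\]
For $k=1$ this follows from \eqref{eq:triv}, since then $m=r$. For $k\geqslant2$ it follows from Theorem \ref{th:cover}, since $(1+\eps)(1-\eps)^k\leqslant1-\eps$. As $p\to0$, condition \eqref{eq:small} holds with $\eps/2$ in place of $\eps$. By Lemma \ref{lm:reduce}, {\sl whp}
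\[
\sat(G,K_s^r)\geqslant\frac dr\binom n{r-1}=\big(1-\eps-o(1)\big)\frac{(k!)^{1/k}}r\,\Phi.
\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The proof shows more than was stated. {\sl Whp}, in every subgraph $H$ that completes all edges of $E(G)\setminus E(H)$, every $(r-1)$-set lies in at least $(1-o(1))p^{1-m}(k!\log\Lambda)^{1/k}$ edges, whether or not $H$ is $K_s^r$-free. The gap between Theorems \ref{th:upper} and \ref{th:lower} has two sources. The factor $r$ arises because an edge may be counted at each of its $(r-1)$-subsets. The factor $k/(k!)^{1/k}$ arises because the construction in Section \ref{sc:upper} uses only transversal cliques. We expect the upper bound $k\Phi$ to be asymptotically correct, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick, Color-coding, J. ACM 42 (1995) 844--856.

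\bibitem{Bol} B. Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. 16 (1965) 447--452.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, Oxford, 2013.

\bibitem{DSZ} Yu. Demidovich, A. Skorkin, M. Zhukovskii, Cycle saturation in random graphs, arXiv:2109.05758.

\bibitem{DHKSZ} S. Diskin, I. Hoshen, D. Kor\'andi, B. Sudakov, M. Zhukovskii, Saturation in random hypergraphs, arXiv:2405.03061.

\bibitem{DHZ} S. Diskin, I. Hoshen, M. Zhukovskii, A jump of the saturation number in random graphs?, arXiv:2303.12046.

\bibitem{EHM} P. Erd\H{o}s, A. Hajnal, J.W. Moon, A problem in graph theory, Amer. Math. Monthly 71 (1964) 1107--1110.

\bibitem{HMS} M. Harel, F. Mousset, W. Samotij, Upper tails via high moments and entropic stability, Duke Math. J. 171 (2022) 2089--2192.

\bibitem{JLR} S. Janson, T. \L uczak, A. Ruci\'nski, Random Graphs, Wiley-Interscience, New York, 2000.

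\bibitem{JR} S. Janson, A. Ruci\'nski, The deletion method for upper tail estimates, Combinatorica 24 (2004) 615--640.

\bibitem{KS} D. Kor\'andi, B. Sudakov, Saturation in random graphs, Random Structures Algorithms 51 (2017) 169--181.

\bibitem{MMTZ} M. Miralaei, A. Mohammadian, B. Tayfeh-Rezaie, M. Zhukovskii, Saturation numbers of bipartite graphs in random graphs, arXiv:2304.07731.

\bibitem{MT} A. Mohammadian, B. Tayfeh-Rezaie, Star saturation number of random graphs, Discrete Math. 341 (2018) 1166--1170.

\bibitem{RR} V. R\"odl, A. Ruci\'nski, Threshold functions for Ramsey properties, J. Amer. Math. Soc. 8 (1995) 917--942.

\bibitem{Tal} M. Talagrand, Are many small sets explicitly small?, in: Proceedings of the 42nd ACM Symposium on Theory of Computing, 2010, 13--36.

\bibitem{Zyk} A.A. Zykov, On some properties of linear complexes, Mat. Sbornik N.S. 24 (66) (1949) 163--188.

\end{thebibliography}
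\end{document}
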